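# The Exact Jahn-Teller Structure of an Interacting Model of the [Zn$_{\rm In}$-V$_{\rm P}$] Defect Complex in InP.

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the three dangling bond model of the zinc-phosphorus vacancy complex in InP with Coulomb repulsion $U$ and elastic energy included, for distortions of any size and shape. In charge state $-1$ the repulsion turns the antidimerised In triangle into a dimerised one. The change passes through a scalene structure with no mirror plane, whose boundaries we obtain in closed form. For $U\ge 2t/\sqrt3$, where $t$ is the mean hopping, only the dimer can be stable, and this constant is sharp. For a harmonic lattice at given $t$ there is at most one stable structure.

In the singlet state of charge $-2$, and in charge state $-3$, only the antidimer can be stable, whatever the repulsion. In none of these three cases can repulsion stabilise the symmetric structure. In an explicit parameter range the exact ground states follow the published density functional sequence for all seven charge states from $+2$ to $-4$, including the one at which the noninteracting model fails.

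## I. Introduction

Heavily Zn doped InP contains complexes of Zn with vacancies, which have been observed by positron annihilation [1,2]. Castleton and Mirbt [3] studied [Zn$_{\rm In}$-V$_{\rm P}$]$^Q$ with Density Functional Theory (DFT). They found that from $Q=+2$ to $-4$ the active electrons occupy three In dangling bonds. For $Q=-1,-2,-3$ they reported up to three nearly degenerate forms of the In triangle: symmetric (SY), dimerised (DM, one short side) and antidimerised (AD, one long side). Their best converged ground states are DM, AD and AD respectively.

They interpreted these results with a tight binding model, solved for noninteracting electrons and isosceles triangles. It gives AD in all three cases. They attributed the metastable SY forms to Coulomb repulsion, but did not treat the combined Coulomb and elastic problem.

Several parts of that problem have been studied elsewhere. The equilateral Hubbard triangle was solved by Schumann [4], and recently in a more compact form at half filling by Nevalaita et al. [5]. Allen et al. [6] coupled the triangle to distortions at first order, where DM and AD are degenerate, and considered the effect of $U$ on its dipole moment. Distortions in the Heisenberg limit are discussed in Ref. [7], and the competition between Coulomb and Jahn-Teller effects in icosahedral systems in Ref. [8].

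In general Jahn-Teller theory [9] the choice between DM and AD is made by warping coefficients which symmetry does not fix. The epikernel principle [10] leads one to expect that a mirror plane survives, although higher order warping can remove it. We know of no earlier determination of the stable structures of the interacting triangle at arbitrary repulsion and distortion.

In this paper we give such a determination, entirely analytically. We define the model in section II. In section III we solve it for $Q=-1$, the main result being Eqs. (12)-(14). In section IV we treat the other charge states, and in section V we relate the results to the DFT calculations and conclude.

## II. Calculational Details.

We use a defect molecule [11] with bond dependent hopping [12], containing $N=2-Q$ electrons:
$$
H=-\sum_{i,j,\sigma}T_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad
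T=\begin{pmatrix}0&t_3&t_2\\ t_3&0&t_1\\ t_2&t_1&0\end{pmatrix}. \tag{1}
$$
We assume $U>0$ and $t_k>0$. A constant repulsion between different sites only shifts $U$ and the zero of energy. We write
$$
t_k=t\left[1+\delta\cos\left(\theta-\tfrac{2\pi}{3}(k-1)\right)\right],\qquad \delta\ge0, \tag{2}
$$
so that SY is $\delta=0$, DM is $\cos3\theta=1$ and AD is $\cos3\theta=-1$. All other structures are scalene (SC). Structures related by relabelling the atoms are counted as one.

The lattice is static. Its energy $W$ may be any smooth function of $t$ and $\delta^2$, and may depend on $Q$. This includes every quadratic function of the $t_k$ with $C_{3v}$ symmetry. A structure is *stable* if it is a local minimum of $E+W$, where $E$ is the lowest eigenvalue of $H$ at the given charge and total spin.

Any such minimum is also a minimum at its own value of $t$, so we fix $t$ and use it as the unit of energy. By the *harmonic lattice* we mean the choice of Ref. [3],
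$$
W=\tfrac32\lambda\delta^2 . \tag{3}
$$

The spectrum depends on the geometry through
$$
\begin{aligned}
p&=t_1^2+t_2^2+t_3^2=3+\tfrac32\delta^2,\\
q&=t_1t_2t_3=1-\tfrac34\delta^2+\tfrac14\delta^3\cos3\theta,\\
r&=t_1^2t_2^2+t_2^2t_3^2+t_3^2t_1^2=\tfrac14(9-p)^2-6q .
\end{aligned} \tag{4}
$$
At fixed $\delta$ the shape is therefore labelled by $q$. For $0<\delta<1$ it runs from $q_-$ (AD) to $q_+$ (DM), where $q_\pm=(1\pm\delta)(1\mp\delta/2)^2<1$. For $1\le\delta<2$ the range is $0<q\le q_+$. Subscripts $y$ and $q$ below denote partial derivatives at fixed $\delta$, with $r$ given by Eq. (4).

## III. The $Q=-1$ complex.

### A. The secular equation.

Let $|F\rangle$ have one up electron on each site. The states with $N=3$ and $S_z=\frac12$ are $\sum X_{ij}c^\dagger_{i\downarrow}c_{j\uparrow}|F\rangle$, and $H$ acts as
$$
X\mapsto[X,T]+U(X-\operatorname{diag}X).
$$
The unit matrix is the quartet, with energy zero. The eight traceless matrices are the doublets. We put
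$$
y=-E,\qquad x=U+y,\qquad R=x^2-p .
$$
The ground state has $y>0$, since a traceless diagonal $X$ has mean energy zero and is not an eigenstate.

Hopping connects the three antisymmetric matrices $X_{ij}=\sum_k\epsilon_{ijk}w_k$ only to the five symmetric ones. Up to signs, the commutator has diagonal elements $2(t_kw_k-t_lw_l)$, and its off-diagonal elements are the components of $\mathbf t\times\mathbf w$, where $\mathbf t=(t_1,t_2,t_3)^{\sf T}$. Let $D=\operatorname{diag}(t_k)$. Eliminating the symmetric matrices from $H+y$ leaves
$$
x-\frac{p-\mathbf{tt}^{\sf T}}{x}-\frac{6D^2-2\mathbf{tt}^{\sf T}}{y}=\frac6y\,(K-M),
$$
where
$$
K=\frac{yR}{6x},\qquad M=D^2-\beta\,\mathbf{tt}^{\sf T},\qquad \beta=\frac13+\frac{y}{6x}<\frac12 . \tag{5}
$$
In the ground state $H+y$ is positive semidefinite and singular. Hence $K$ is the largest eigenvalue of $M$, with the same multiplicity as the ground state. Expanding,
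$$
\det(K-M)=K^3-(1-\beta)pK^2+(1-2\beta)rK-(1-3\beta)q^2 . \tag{6}
$$
Multiplying by $y^2x^3(6/y)^3$ gives $\det(H+y)=x^2G$ on the doublets, with
$$
G=R^2\phi+\frac{12UrR}{x}+108q^2,\qquad \phi=y^2-\frac{4py}{x}. \tag{7}
$$
The ground state is the largest root $y$ of $G$. We need three properties of this root.

First, at $\beta=\frac12$ and $K=p/3$ the cubic (6) equals $\frac12(q^2-p^3/27)\le0$. Lowering $\beta$ raises $M$, so the ground state has $K\ge p/3$. Equations (5) and (7) then give
$$
K\ge p/3\ge1,\qquad x^2\ge3p\ge9,\qquad \phi<0\ \ \text{(that is, } xy<4p). \tag{8}
$$

Second, the root is simple for $\delta>0$, so that $G_y>0$. A degenerate eigenspace of $M$ would contain a vector orthogonal to $\mathbf t$, forcing $K=t_j^2$ for some $j$. Row $j$ of the eigenvalue equation would then make every vector in that eigenspace orthogonal to $\mathbf t$, and hence an eigenvector of $D^2$ with eigenvalue $K$. Two independent such vectors exist only if $t_1=t_2=t_3$.

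Third, for an isosceles triangle $\mathbf t=(a,b,b)^{\sf T}$ we have $G=x^2G_-G_+$, where
$$
\begin{aligned}
G_-&=xy-\frac{py}{x}-6b^2=6(K-b^2),\\
G_+&=xy-\frac{py}{x}-4a^2-2b^2+\frac{4(a^2-b^2)^2}{x^2}.
\end{aligned} \tag{9}
$$
With $u=U/y$, two other forms of the second factor are
$$
\begin{aligned}
x^2G_+&=R\,(xy-4a^2-2b^2)-18a^2b^2\\
&=6\left\{6(1+u)K^2-\left[(3+4u)a^2+2ub^2\right]K-3a^2b^2\right\}.
\end{aligned} \tag{10}
$$
For AD ($a=1-\delta$, $b=1+\delta/2$) we have $M\le b^2$, so the ground state solves $G_-=0$. For DM ($a=1+\delta$, $b=1-\delta/2$) the quadratic in Eq. (10) is negative at $K=b^2$, so the ground state solves $G_+=0$. In each case the other factor is positive, so $\partial_yG_\pm>0$ on the corresponding branch.

Both branches leave $\delta=0$ with slope
$$
\frac{dy}{d\delta}=\frac{6}{x+y-3U/x^2}>0 .
$$
Thus SY is unstable for every $U$, as the Jahn-Teller theorem [9] leads one to expect.

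### B. Structure.

We first show that *$E$ is strictly convex in $q$*. With $\omega=1+p/x^2$, Eq. (7) gives $G_{qq}=216$, $G_{qy}=-72U\omega$ and
$$
G_{yy}-\frac{8x}{R}G_y=R^2\phi_{yy}+(20x^2+4p)|\phi|-\frac{96Ur\omega x}{R}-\frac{24Urp}{x^3}.
$$
From $G=0$ we have $12Ur\le xR|\phi|$. The last two terms are therefore at most $8(x^2+p)|\phi|$ and $2p|\phi|$ in size, and the second term outweighs them. Since $\phi_{yy}=2+8pU/x^3$, it follows that $G_{yy}\ge2R^2$. The Hessian of $G$ is thus positive definite provided $R>\sqrt{12}\,U\omega$.

Now $K\ge p/3$ means $y\ge2px/R$, which gives $U\omega\le(R^2-4p^2)/(xR)$. It is therefore enough that
$$
x>\sqrt{12}\left(1-4p^2/R^2\right).
$$
This is clear for $x\ge\sqrt{12}$. For $3\le x<\sqrt{12}$ we have $R<9$ and $p\ge3$, so the right hand side is below 2. Hence
$$
E_{qq}=\frac{G_{qq}+2G_{qy}y_q+G_{yy}y_q^2}{G_y}>0 .
$$

The slope itself is
$$
E_q=\frac{216\,(q-q^*)}{G_y},\qquad q^*=\frac U3\left(x-\frac px\right)=2uK . \tag{11}
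$$
By Eq. (8), $q^*\ge2U/3$, so $E$ decreases with $q$ near $q=0$. At each $0<\delta<2$ there is consequently exactly one locally optimal shape. It is AD if $q\ge q^*$ at the AD end, DM if $q\le q^*$ at the DM end, and SC otherwise.

At most one site can be doubly occupied, so $dE/dU\le1$ and $x$ does not decrease with $U$. At fixed geometry $q^*$ therefore increases strictly from 0 to $\infty$, and crosses $q$ once. At the crossing $u=q/(2K)$. Equation (5) then gives $x^2=p+6K+3q$, while $U=ux/(1+u)$. The crossings for the two ends are thus at
$$
U_\pm(\delta)=\frac{q_\pm\sqrt{p+6K_\pm+3q_\pm}}{2K_\pm+q_\pm}. \tag{12}
$$
Equation (9) gives $K_-=(1+\delta/2)^2$. Putting $uK=q_+/2$ into Eq. (10), with $a=1+\delta$ and $b=1-\delta/2$, gives
$$
K_+=\frac{a^2-q_+}{4}+\sqrt{\frac{(a^2-q_+)^2}{16}+\frac{q_+(2a^2+3a+b^2)}{6}} . \tag{13}
$$
We set $U_-=0$ for $\delta\ge1$. Strict convexity prevents both ends from being minima together, so $U_-<U_+$. For any $W$, a stable structure of amplitude $\delta$ is therefore
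$$
\boxed{\ \text{AD if }U\le U_-(\delta),\qquad \text{SC if }U_-(\delta)<U<U_+(\delta),\qquad \text{DM if }U\ge U_+(\delta).\ } \tag{14}
$$

Since $p\le3K$, we have $U_+\le q\sqrt{9K+3q}/(2K+q)$ at $q=q_+$, $K=K_+$. This expression increases with $q$ and decreases with $K$. As $q_+<1<K_+$,
$$
U_+(\delta)<U_c=\frac{2}{\sqrt3}. \tag{15}
$$
*For $U\ge U_c$ every stable structure is a dimer.*

For small $\delta$, Eq. (13) gives $K_+=K_-+O(\delta^4)$, while $q_+-q_-=\delta^3/2$. Hence
$$
U_\pm=U_c\left[1-\tfrac5{12}\delta+O(\delta^2)\right],\qquad U_+-U_-=\tfrac{19}{48}U_c\,\delta^3+O(\delta^4), \tag{16}
$$
so $U_c$ cannot be lowered. At $\delta=\frac12$, for example, the scalene window is approximately $0.777<U<0.831$.

### C. Relaxation of the harmonic lattice.

Equation (14) still allows a dimer and an antidimer to be stable at different amplitudes. We now exclude this for the harmonic lattice, and show that SC occurs as the ground state.

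Let $z=\delta^2$ and let $Y(z)$ be the value of $y$ at the optimal shape. That shape is unique and the level is simple, so $Y$ is continuously differentiable, and its derivative may be taken at fixed $\theta$. At fixed $\theta$, $y$ is convex in $\delta$, being the largest eigenvalue of a matrix linear in $\delta$. The positive initial slope found above gives $Y(z)>Y(0)$, and hence $Y'>0$.

We claim that *$Y$ is strictly concave*. For given $U$ there are finitely many changes of shape, since Eq. (12) defines nonconstant algebraic functions. It is therefore enough to check each shape separately. For AD and DM, implicit differentiation reduces this to showing that $G_\pm(y,z)$ has a positive definite Hessian.

**Antidimer.** Here $\delta<1$. Equations (8) and (9) give
$$
\partial_y^2G_-\ge2,\qquad \partial_z^2G_-=\frac{3}{2\delta^3}>\frac32,\qquad |\partial_y\partial_zG_-|=\frac{3U}{2x^2}\le\frac12 ,
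$$
which suffices.

**Dimer.** Let $\kappa=(a^2-b^2)/x^2$. The first line of Eq. (10) gives $x^2>xy>4a^2$. Hence $\kappa<\frac14$, $U/x<1-4\kappa$ and $3\delta<2a<x$. Also $2a+b\le\sqrt{9p/2}<\frac54x$ by Eq. (8). Thus
$$
\begin{aligned}
\partial_y^2G_+&\ge2+24\kappa^2,\\
4\delta^2\,\partial_z^2G_+&=\frac6\delta+\frac{54\delta+18\delta^2}{x^2}\ge3+18\kappa,\\
2\delta\,|\partial_y\partial_zG_+|&=\frac{3\delta U}{x^2}+\frac{16\kappa(2a+b)}{x}\le1+16\kappa .
\end{aligned}
$$
So $4\delta^2$ times the determinant is at least $5+4\kappa-184\kappa^2+432\kappa^3$. This is positive, because $184\kappa^2-432\kappa^3$ increases on $[0,\frac14]$ to the value $\frac{19}4$.

**Scalene.** We regard $y$ as a function of $p$, which is linear in $z$. Putting $q=q^*$ into Eq. (7) gives
$$
xy^2-4py-\frac{12U^2}{x}+\frac{3U(9-p)^2}{R}=0 . \tag{17}
$$
Choose a point on this branch, and let the constant $s\in(0,1]$ be the value of $(9-p)/R$ there. Everywhere $(9-p)^2/R\ge2s(9-p)-s^2R$, with equality at the chosen point. Along the branch, $f(y)-p(4y+c)$ therefore has a maximum at that point, where
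$$
f=xy^2-\frac{12U^2}{x}-3Us^2x^2,\qquad c=3Us(2-s)>0 .
$$
With $f'=df/dy$ and $y'=dy/dp>0$, the conditions for a maximum are
$$
(f'-4p)\,y'=4y+c,\qquad (f'-4p)\,y''\le-y'^2\left(f''-8/y'\right).
$$
The first shows that $f'-4p>0$. Together with $xy<4p$ it also gives $8/y'\le2(f'-xy)/y$. Therefore
$$
f''-\frac8{y'}\ge2y-\frac{24U^2}{x^3}-\frac{24U^2}{x^2y}+6Us^2\left(\frac{2x}{y}-1\right)\ge\frac{2y}{3},
$$
where we used $x\ge y$, $x\ge3$ and $U/y=q/(2K)\le\frac12$. So $y''<0$, which proves the claim.

The total energy $\frac32\lambda z-Y(z)$ is thus strictly convex. As $z\to0$, $Y'\to\infty$. As $\delta\to2$ the shape is DM, and Eq. (10) gives $xy\to36$ and $Y'\to6/\sqrt{U^2+144}$. Hence *there is exactly one stable structure if*
$$
\lambda>\frac{4}{\sqrt{U^2+144}}, \tag{18}
$$
and it is the global minimum. For smaller $\lambda$ there is none, because the energy falls until one atom is disconnected. The boundaries in the $(U,\lambda)$ plane are given parametrically by Eq. (12) together with $3\lambda\delta=-\partial_\delta G_\pm/\partial_yG_\pm$.

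Finally, fix any $\lambda>\sqrt2/3$. At $U=0$ the AD branch is $y^2=9+6\delta+3\delta^2$, and its total energy has a nondegenerate minimum with $\delta<1$. This persists for small $U$, where Eq. (14) makes it the ground state. For $U\ge U_c$ the ground state is DM. Being unique, it moves continuously with $U$, and it never passes through SY. *For every such $\lambda$ the ground state is therefore scalene on an open interval of $U$.* This is an exception to the epikernel principle [10] with strictly linear coupling and a harmonic lattice.

## IV. The structure as a function of charge state.

### A. One electron, one hole and the triplets.

The one electron levels $\epsilon_0<\epsilon_1\le\epsilon_2$ solve $\epsilon^3-p\epsilon+2q=0$. For the outer two, at $\delta>0$,
$$
\epsilon_q=-\frac{2}{3\epsilon^2-p}<0,\qquad \epsilon_{qq}=-\frac{24\epsilon}{(3\epsilon^2-p)^3}.
$$

For $Q=-3$, $E=2U-\epsilon_2$ is increasing and convex in $q$. SY is unstable, since $\epsilon_2=1+\delta$ along the DM line. Only AD can be stable.

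For $Q=+1$, $E=\epsilon_0$, and for the $Q=-2$ triplet, $E=U+\epsilon_0$. Both decrease with $q$, so only SY or DM can be stable. The DM level is $\epsilon_0=-\frac12(1+\delta+F)$ with $F^2=9-6\delta+3\delta^2$ [3]. Since $F^2-(1+\delta)^2=2(2-\delta)^2$, every shape obeys
$$
\epsilon_0\ge-2-\frac{\delta^2}{F+3-\delta}\ge-2-\frac{\delta^2}{4}. \tag{19}
$$
SY is thus the lowest structure in these two cases for $\lambda>\frac16$, in agreement with the value 0.17 of Ref. [3].

### B. The singlets of $Q=0$ and $Q=-2$.

For $Q=0$ put $y=-E$ and $\eta=1$. For $Q=-2$, exchanging electrons and holes reverses the sign of $T$ and adds $U$ to the energy, so we put $y=U-E$ and $\eta=-1$. In both cases let $x=U+y$.

There are three bond singlets and three doubly occupied sites. The singlet on bond $k$ couples to either of its ends with amplitude $-\eta\sqrt2\,t_k$, and to the singlet on bond $l$ with amplitude $-\eta T_{kl}$. Eliminating the doubly occupied states gives the secular polynomial
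$$
\begin{aligned}
P&=x^3\det\left[y-\eta T-\tfrac2x\left(D^2+\mathbf{tt}^{\sf T}\right)\right]\\
&=x^2(y^2-p)(xy-4p)-12Uxr-2\eta qx\,(x^2+6xy-4p)-32q^2 .
\end{aligned} \tag{20}
$$
At $\delta=0$ this becomes
$$
P=(xy-2\eta x-8)(xy+\eta x-2)^2 . \tag{21}
$$

For $Q=0$ the lowest singlet is simple by the Perron-Frobenius theorem. At any stationary point in $q$ we then have $E_{qq}=-64/P_y<0$, so SC is never stable. The triplet, at $-\epsilon_2$, lies higher, since the singlet has $y>|\epsilon_0|\ge\epsilon_2$.

For $Q=-2$,
$$
\frac{P_q}{2x}=x^2+6xy+36U-4p-\frac{32q}{x}.
$$
Let $\tau=\sqrt{p/3}$, so that $1\le\tau<\sqrt3$. The one electron cubic equals $2(q-\tau^3)\le0$ at $\epsilon=\tau$, so $\epsilon_2\ge\tau$. As before, $x$ does not decrease with $U$, which gives $x\ge2\epsilon_2\ge2\tau$. A single bond singlet as trial state gives $y\ge0$. Hence, for $\delta>0$,
$$
x^2+6xy+36U\ge4\tau^2+12\tau x\ge28\tau^2>4p+\frac{32q}{x},
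$$
and $P_q>0$. At a scalene geometry this also shows that the level is simple, since all first derivatives of the determinant vanish at a degenerate level. Thus $E_q=P_q/P_y>0$, which excludes both DM and SC.

At $\delta=0$ the lowest singlet has $y=1+2/x$ with $x>2$, because the first factor of Eq. (21) then equals $3x-6>0$ and increases with $y$. Along the DM line this level continues as the mirror-odd state $y=a+2b^2/x$. Its initial slope is $(1-2/x)/(1+2/x^2)>0$, so SY is unstable. *Only AD can be stable, for every $U$.*

### C. The sequence of ground states.

We now take the harmonic lattice with
$$
\lambda=1,\qquad 2/\sqrt3\le U\le3/2, \tag{22}
$$
and minimise over shape, amplitude and spin.

Write $H=H_0+\delta V$. The one electron matrix of $V$ is traceless and its squared eigenvalues sum to 3. Its positive eigenvalues therefore sum to at most $\sqrt2$, and $\|V\|\le2\sqrt2$. A minimum over the closed region $t_k\ge0$ must then have $3\delta\le2\sqrt2$, so all its hoppings are positive and the results above apply.

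These results give DM for $Q=-1$, AD for $Q=-3$ and SY for $Q=+1$. For $Q=+2$ and $-4$, $E$ is constant, giving SY. Two cases remain.

For $Q=-2$, a symmetric triplet competes with a distorted singlet, as is usual for a half filled doublet level [13]. By Eq. (19) the best triplet has total energy $U-2$. As a trial singlet, take AD with $\delta=\frac23$ and place both holes in the level $\epsilon_2=(\sqrt{129}-1)/6$. This orbital has weight $\frac12(1+1/\sqrt{129})$ on site 1 and equal weights on the other two, so the holes share a site with probability below $\frac12$. The total energy is below
$$
U-2\epsilon_2+\tfrac U2+\tfrac23<U-2.78+\tfrac U2<U-2 .
$$
The ground state is a singlet, and hence AD.

For $Q=0$, Eq. (21) shows that the ground state $\psi$ of $H_0$ has $x\ge4$, and that its gap to the other singlets is
$$
\tfrac12\left[3+\sqrt{(U+2)^2+32}-\sqrt{(U-1)^2+8}\right]\ge3 .
$$
Let $\alpha$ be the amplitude of each bond singlet in $\psi$, so that $3\alpha^2\le1$. Then $\delta V\psi$ has components $\alpha(1-8/x)(t_k-1)$ on the bonds and $\sqrt2\,\alpha(t_k-1)$ on the sites. It is orthogonal to $\psi$, with squared norm at most $\frac32\delta^2$.

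Measured from the energy of $\psi$ at $\delta=0$, the operator $H+W$ has expectation $\frac32\delta^2$ in $\psi$. On the orthogonal singlets it is at least $3-2\sqrt2\,\delta+\frac32\delta^2\ge\frac53$. The product of these two numbers exceeds the squared coupling, so the operator is positive definite for $\delta>0$. The ground state is SY.

The results are collected in Table I.

**TABLE I.** Structures of the In triangle. The second column holds for all $U>0$ and all $W$. The last two columns are from Tables VI and V of Ref. [3]; the first of these omits the elastic energy.

| $Q$ | Never stable | Exact ground state, Eq. (22) | Model of Ref. [3] | DFT [3] |
|---|---|---|---|---|
| $+2$ | (set by $W$) | SY | SY | SY |
| $+1$ | AD, SC | SY | DM | SY |
| $0$ | SC (singlet) | SY | DM | SY |
| $-1$ | SY | DM | AD | DM |
| $-2$ | SY, DM, SC (singlet) | AD | AD | AD |
| $-3$ | SY, DM, SC | AD | AD | AD |
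| $-4$ | (set by $W$) | SY | SY | SY |

## V. Conclusions.

We have determined the stable shapes of the In triangle in the three Jahn-Teller active charge states, without expanding in either the repulsion or the distortion. Repulsion leaves the antidimer in place for the $Q=-2$ singlet and for $Q=-3$. For $Q=-1$ it produces first a scalene triangle and then a dimer, and the change is complete by $U=2t/\sqrt3$. A single set of parameters then gives the whole DFT sequence of ground states.

The solution does not support the proposal of Ref. [3] that repulsion makes SY metastable in these low spin states. Nor does it allow DM and AD to be stable together in the harmonic lattice at the same $t$. For $Q=-1$ and $-3$, part of this conclusion survives anharmonicity. Every symmetric polynomial of degree at most five in the $t_k$ is linear in $q$ at fixed $t$ and $\delta$. Adding one to $W$ moves the thresholds but preserves the convexity in $q$, so there is still at most one stable shape at each amplitude. The additional DFT structures may thus be stationary points rather than minima. A calculation of their vibrational frequencies would decide this.

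These results are exact for the model, which omits nuclear motion and any dependence of the site energies on the distortion. We have made no new ab initio calculations, and the binding energy and transfer levels of Ref. [3] are unaffected. Equation (22) shows that the DFT sequence can be obtained, but it is not a fit to InP. In particular, the DFT splitting between DM and AD at $Q=-1$ is only 0.1 meV, too small to confirm the mechanism. A correlated calculation of $U/t$ for the In dangling bonds would locate the real complex relative to the boundaries (12).
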